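\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\La}{\Lambda}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}
\title[The first Gray condition in dimension 4]{On the first Gray condition
for Einstein almost Hermitian 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addison, Dr\u{a}ghici and Lejmi bounded the integral of the square of the
star-Ricci form of a compact Einstein almost Hermitian 4-manifold in terms of
$c_1^2$, and determined the equality case. We give a short proof of their
theorem from the three structure equations of the bundle of self-dual 2-forms.
The same equations give their uniqueness theorem for 4-dimensional Lie
algebras, with no use of classification tables.
\end{abstract}

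\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J,\omega)$ carries a Riemannian metric $g$,
an orthogonal almost complex structure $J$ and the fundamental form
$\omega=g(J\cdot,\cdot)$. It is K\"ahler when $\omega$ is parallel for the
Levi-Civita connection $\nabla$, and its curvature then satisfies
$$ (G_1)\qquad R_{XYZW}=R_{XYJZJW}\;. $$
This is the first of the identities studied by Gray \cite{Gr}, and the almost
Hermitian manifolds which satisfy it form the class $\mathcal{AH}_1$. They need
not be K\"ahler, as one sees by varying $J$ on a flat torus.

In dimension 4, Addison, Dr\u{a}ghici and Lejmi \cite{ADL} showed that $(G_1)$
is the equality case of an integral inequality for the star-Ricci form
$\rho^*=R(\omega)$, and they found all the Einstein manifolds of class
$\mathcal{AH}_1$. Their inequality comes from an identity of Sekigawa
\cite{Sek}, obtained by computing $c_1^2$ twice and expanding both answers in
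the $U(2)$-components of the curvature \cite{TV}. For the equality case, they
express the Cotton--York tensor and the Bianchi identity $\delta W^+=C^+$
through these components, the Lee form and the Nijenhuis tensor
\cite[Section 4]{ADL}. This second step could also be deduced from a theorem of
Derdzi\'nski \cite[Proposition 5]{De} on Einstein metrics whose $W^+$ has a
repeated eigenvalue; see Kirchberg \cite{Ki} for almost Hermitian versions.

The proof given here uses none of these results or computations. The curvature
of the bundle $\La^+M$ of self-dual forms consists of three 2-forms. One is
$\rho^*$, and $(G_1)$ says that the other two vanish. The inequality follows by
dropping those two from the Chern--Weil formula for $p_1(\La^+M)$, and the
equality case follows from $d^2=0$.

The tools are classical. The structure equations of $\La^+M$ were used by
Derdzi\'nski \cite{De}, and in the almost K\"ahler case by Apostolov, Armstrong
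and Dr\u{a}ghici \cite{AAD}; they also occur in \cite[Section 2]{ADL}.
Chern--Weil theory on $\La^+M$ is a standard way to the Hitchin--Thorpe
inequality (see \cite{Hi}, \cite{AHS}). Our contribution is to show that these
tools suffice; the two theorems of this note are those of \cite{ADL}.

Section 2 derives the structure equations and Section 3 proves the inequality.
Section 4 treats the equality case and completes the proof of the theorem
below. In Section 5, which is not needed for that theorem, we apply the same
method to the result of \cite{ADL} on Lie algebras. Manifolds are connected,
without boundary, and oriented by $J$.

\begin{theorem}[{\cite[Theorem 1.1]{ADL}}]\label{main}
Every compact Einstein almost Hermitian 4-manifold $(M^4,g,J,\omega)$ satisfies
\begin{equation}\label{ineq}
\int_M\rho^*\wedge\rho^*\le 4\pi^2\,c_1^2(M)\;.
\end{equation}
Equality holds exactly in the following two cases:

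(i) the structure $(g,J,\omega)$ is K\"ahler-Einstein;

(ii) $\Ric=0$ and $W^+=0$.

\noindent
In case (ii), $(M,g)$ is finitely covered by a flat torus or by a K3 surface
with a Ricci flat K\"ahler metric, and $J$ can be any orthogonal almost complex
structure inducing the given orientation, integrable or not.
\end{theorem}

\noindent
The constant in (\ref{ineq}) is printed as $1/(4\pi^2)$ in the statement in
\cite{ADL}. This is a misprint: the computation in Section 3 of that paper
gives $4\pi^2$, as it must, since $\rho^*$ represents $2\pi c_1$ on a K\"ahler
surface.

\section{Preliminaries}

Our notation is that of \cite{ADL}. A 2-form $\chi$ is identified with a skew
endomorphism by $\chi(X,Y)=g(\chi X,Y)$. The curvature operator $R$ is the
symmetric endomorphism of $\La^2M=\La^+M\oplus\La^-M$ defined by
$$ [\nabla_X,\nabla_Y]-\nabla_{[X,Y]}=-R(X\wedge Y)\;. $$
We recall its block form \cite[Chapter 1]{Besse}. The block $\La^+M\to\La^+M$
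is $W^++\frac{s}{12}{\rm Id}$, where $s$ is the scalar curvature and $W^+$ is
trace-free. The block $\La^+M\to\La^-M$ vanishes if and only if $g$ is
Einstein. In particular,
\begin{equation}\label{flat}
R|_{\La^+M}=0\quad\Longleftrightarrow\quad \Ric=0\ \mbox{ and }\ W^+=0\;.
\end{equation}

The almost complex structure splits $\La^+M=\mathbb{R}\omega\oplus L$, where
$L$ is the bundle of $J$-anti-invariant 2-forms. It is the real plane bundle
underlying the anti-canonical bundle, and its orthogonal complement in $\La^2M$
consists of the $J$-invariant forms. Thus $(G_1)$ means that $R|_L=0$.

A {\it gauge} is a local section $\phi$ of $L$ with $|\phi|^2=|\omega|^2=2$.
The forms $\omega$, $\phi$ and $J\phi=J\circ\phi$ make up an orthogonal frame
of $\La^+M$ and multiply like the quaternions $i,j,k$. As $\nabla$ is metric
and preserves $\La^+M$, there are local 1-forms $a,b,c$ with
\begin{equation}\label{abc}
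\begin{gathered}
\nabla\omega=a\otimes\phi+b\otimes J\phi\;,\\
\nabla\phi=-a\otimes\omega+c\otimes J\phi\;,\qquad
\nabla J\phi=-b\otimes\omega-c\otimes\phi\;.
\end{gathered}
\end{equation}
The structure equations of $\La^+M$ are
\begin{equation}\label{str}
da-c\wedge b=-R(J\phi)\;,\quad db+c\wedge a=R(\phi)\;,\quad
dc+a\wedge b=-\rho^*\;.
\end{equation}
Indeed, by (\ref{abc}) the left sides are the $\phi$- and $J\phi$-components of
$d^\nabla\nabla\omega$ and the $J\phi$-component of $d^\nabla\nabla\phi$. On
the other hand, the curvature acts on 2-forms as the commutator with
$-R(X\wedge Y)$. The anti-self-dual part of $R(X\wedge Y)$ commutes with
$\La^+M$, and its self-dual part is
$$ \tfrac12\big(R(\omega)(X,Y)\,\omega+R(\phi)(X,Y)\,\phi
+R(J\phi)(X,Y)\,J\phi\big)\;. $$
The quaternion relations now give the right sides of (\ref{str}).

\section{An integral inequality for the star-Ricci form}

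\begin{prop}\label{global}
Inequality (\ref{ineq}) holds on every compact Einstein almost Hermitian
4-manifold, with equality if and only if the manifold is of class
$\mathcal{AH}_1$.
\end{prop}

\begin{proof}
Since $\La^+M=\mathbb{R}\omega\oplus L$, we have
$p_1(\La^+M)=p_1(L)=c_1^2$. For a metric connection with curvature matrix
$(F_{ij})$ in an orthonormal frame, $p_1$ is represented by
$\frac{1}{4\pi^2}\sum_{i<j}F_{ij}\wedge F_{ij}$ (see \cite[\S 15 and
Appendix C]{MS} for both facts). Hence, by (\ref{str}),
\begin{equation}\label{cw}
4\pi^2c_1^2(M)=\int_M\Big(\rho^*\wedge\rho^*+R(\phi)\wedge R(\phi)
+R(J\phi)\wedge R(J\phi)\Big)\;.
\end{equation}
As $g$ is Einstein, $R(\phi)$ and $R(J\phi)$ are self-dual. Therefore
$$ 4\pi^2c_1^2(M)-\int_M\rho^*\wedge\rho^*
=\int_M\big(|R(\phi)|^2+|R(J\phi)|^2\big)\,dV_g\;. $$
The last integrand does not depend on the gauge, is non-negative, and vanishes
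exactly where $R|_L=0$.
\end{proof}

\begin{remark}
The same proof works if $\Ric$ is only $J$-invariant, which recovers
\cite[Remark 3.4]{ADL}. For $\chi\in L$, the anti-self-dual part of $R(\chi)$
is $\frac12(\Ric_0\circ\chi+\chi\circ\Ric_0)$, where $\Ric_0$ is the trace-free
Ricci tensor. It commutes with $J$, being anti-self-dual. If $\Ric$ commutes
with $J$, it also anti-commutes with $J$, so it is zero.
\end{remark}

\section{The Bianchi identity and Einstein $\mathcal{AH}_1$ 4-manifolds}

On a 4-manifold of class $\mathcal{AH}_1$, equations (\ref{str}) read
\begin{equation}\label{str1}
da=c\wedge b\;,\qquad db=-c\wedge a\;,\qquad dc=-\rho^*-a\wedge b\;.
\end{equation}
The next lemma is all that we need from the differential Bianchi identity. It
takes the place of Lemmas 4.1--4.3 and Proposition 5.2 of \cite{ADL}.

\begin{lemma}\label{bianchi}
On a 4-manifold of class $\mathcal{AH}_1$, the form $\rho^*$ is $J$-invariant
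and $\rho^*\wedge a=\rho^*\wedge b=0$.
\end{lemma}

\begin{proof}
For $\chi\in L$ we have
$\langle\rho^*,\chi\rangle=\langle\omega,R(\chi)\rangle=0$. By (\ref{str1}),
\[
\begin{aligned}
0&=d(da)=dc\wedge b-c\wedge db=-\rho^*\wedge b\;,\\
0&=d(db)=-dc\wedge a+c\wedge da=\rho^*\wedge a\;.
\end{aligned}
\]
\end{proof}

\begin{prop}[{\cite[Proposition 5.3]{ADL}}]\label{local}
An Einstein almost Hermitian 4-manifold, compact or not, is of class
$\mathcal{AH}_1$ if and only if it is K\"ahler or has $\Ric=0$ and $W^+=0$.
\end{prop}

\begin{proof}
Assume $(G_1)$. The symmetric operator $R$ preserves $\La^+M$, has trace $s/4$
there, and vanishes on $L$. Hence $\rho^*=\frac{s}{4}\,\omega$, and $s$ is
constant because $g$ is Einstein. If $s=0$, then $R|_{\La^+M}=0$ and
(\ref{flat}) applies. If $s\neq0$, Lemma \ref{bianchi} gives
$\omega\wedge a=\omega\wedge b=0$. The wedge product with $\omega$ is injective
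on 1-forms, so $a=b=0$, that is, $\nabla\omega=0$.

Conversely, $R|_L=0$ follows from (\ref{str}) when $a=b=0$, and from
(\ref{flat}) when $\Ric=0$ and $W^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{global} and \ref{local} give the inequality and its equality
case. Condition (ii) involves $J$ only through the orientation, so $J$ is
otherwise arbitrary.

The list of manifolds in case (ii) is due to Hitchin \cite{Hi}, and is quoted
in \cite{ADL}. We recall the standard argument. By the Cheeger--Gromoll theorem
\cite{CG}, the universal cover $\widetilde M$ of a compact Ricci flat manifold
is a Riemannian product $\mathbb{R}^k\times N$ with $N$ compact. If $k\geq1$,
then $N$ is Ricci flat of dimension at most 3, hence flat. So $g$ is flat, and
$M$ is finitely covered by a flat torus by Bieberbach's theorem. If $k=0$, the
covering is finite. By (\ref{flat}) and (\ref{str}), the bundle
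$\La^+\widetilde M$ is flat, so it has a parallel frame
$\omega_1,\omega_2,\omega_3$ satisfying the quaternion relations. Then
$\omega_1$ is a K\"ahler form, for which $\omega_2+i\omega_3$ is a nowhere
vanishing holomorphic 2-form. Being compact and simply connected,
$\widetilde M$ is a K3 surface.
\end{proof}

\section{Invariant $\mathcal{AH}_1$-structures on 4-dimensional Lie algebras}

Let $\mathfrak g$ be a 4-dimensional Lie algebra with an almost Hermitian
structure of class $\mathcal{AH}_1$. In this section all forms, including the
gauge, are left-invariant, so all coefficients are constant. Put $\eta=a+ib$
and $\Omega=\phi+iJ\phi$; the latter has type $(2,0)$. From (\ref{str1}) and
the skew-symmetrization of (\ref{abc}),
\begin{equation}\label{cx}
d\eta=-i\,c\wedge\eta\;,\quad
d\Omega=-\eta\wedge\omega-i\,c\wedge\Omega\;,\quad
d\omega={\rm Re}(\bar\eta\wedge\Omega)\;.
\end{equation}
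The first two of these equations imply
\begin{equation}\label{three}
d(\bar\eta\wedge\Omega)=2i\,a\wedge b\wedge\omega\;,\qquad
d(\eta\wedge\Omega)=-2i\,c\wedge\eta\wedge\Omega\;.
\end{equation}

\begin{prop}\label{rho0}
If the structure is not K\"ahler, then $\rho^*=0$.
\end{prop}

\begin{proof}
When $a\wedge b=0$, we argue as in the unimodular case of
\cite[Section 6]{ADL}. Rotate the gauge so that $a=0$ and $b\neq0$. By
(\ref{str1}), $b$ is closed and $c$ is a constant multiple of $b$, so
$\rho^*=-dc=0$.

Now let $a\wedge b\neq0$ and suppose, for a contradiction, that $\rho^*\neq0$.
By Lemma \ref{bianchi}, $\rho^*$ is a $J$-invariant non-zero multiple of
$a\wedge b$, so the plane $\mathfrak h=\ker a\cap\ker b$ is $J$-invariant. By
(\ref{str1}), $a\wedge b$ is closed and $da$, $db$, $dc$ restrict to zero on
$\mathfrak h$. Thus $\mathfrak h$ is a subalgebra and
$c([\mathfrak h,\mathfrak h])=0$. Choose $(1,0)$-forms $\alpha,\beta$ with
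$\alpha|_{\mathfrak h}=0$ and
$$ \Omega=\alpha\wedge\beta\;,\qquad \omega=\sigma+\tau\;,\quad\mbox{where}\quad
\sigma=\tfrac i2\,\alpha\wedge\bar\alpha\;,\quad
\tau=\tfrac i2\,\beta\wedge\bar\beta\;. $$
The form $\sigma$ is closed, as it is a multiple of $a\wedge b$. Write
$\eta=p\,\alpha+q\,\bar\alpha$. After replacing $(\alpha,\beta)$ by
$(e^{it}\alpha,e^{-it}\beta)$, we may assume that $p$ is real.

We first show that $p\neq0$ and $q=0$. Since
$\bar\eta\wedge\Omega=2ip\,\sigma\wedge\beta$ and
$\eta\wedge\Omega=2iq\,\sigma\wedge\beta$, relations (\ref{three}) become
$$ p\,\sigma\wedge d\beta=a\wedge b\wedge\omega\neq0\;,\qquad
q\,\sigma\wedge(d\beta+2i\,c\wedge\beta)=0\;. $$
A 2-form $\chi$ satisfies $\sigma\wedge\chi=0$ if and only if it restricts to
zero on $\mathfrak h$. So the first relation shows that $p\neq0$ and that
$\mathfrak h$ is not abelian. Take a basis $X,Y$ of $\mathfrak h$ with
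$[X,Y]=Y$. Then $c(Y)=0$, and the second relation gives
$$ q\,\big(2i\,c(X)-1\big)\,\beta(Y)=0\;. $$
As $c(X)$ is real and $\beta(Y)\neq0$, we get $q=0$.

Now $d\alpha=-i\,c\wedge\alpha$, so the second equation of (\ref{cx}) reduces
to $\alpha\wedge d\beta=p\,\alpha\wedge\tau$. This means that
$$ d\beta=p\,\tau+x\,\sigma+y\,\alpha\wedge\beta+z\,\alpha\wedge\bar\beta $$
for some $x,y,z\in\mathbb C$. Consequently,
$$ d\omega=d\tau={\rm Re}(i\,d\beta\wedge\bar\beta)
={\rm Re}(ix\,\sigma\wedge\bar\beta+2y\,\alpha\wedge\tau)\;. $$
The third equation of (\ref{cx}) says that
$d\omega={\rm Re}(-2ip\,\sigma\wedge\bar\beta)$, so $x=-2p$ and $y=0$. The
closed form $\zeta=d\beta+2p\,\sigma$ therefore equals
$p\,\tau+z\,\alpha\wedge\bar\beta$, and $\zeta\wedge\bar\beta=0$.
Differentiating the last identity,
$$ 0=\zeta\wedge d\bar\beta=\zeta\wedge(\bar\zeta-2p\,\sigma)
=-(4|z|^2+2p^2)\,\sigma\wedge\tau\;, $$
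which contradicts $p\neq0$.
\end{proof}

Let $\mathcal A_{3,6}\oplus\mathcal A_1=\mathfrak e(2)\oplus\mathbb R$ be the
Lie algebra with basis $e_1,\dots,e_4$ whose non-zero brackets are
$[e_1,e_3]=-e_2$ and $[e_2,e_3]=e_1$.

\begin{theorem}[{\cite[Theorem 6.1]{ADL}}]\label{lie}
A 4-dimensional Lie algebra carries a non-K\"ahler $\mathcal{AH}_1$-structure
if and only if it is isomorphic to $\mathcal A_{3,6}\oplus\mathcal A_1$. The
metric of any such structure is flat.
\end{theorem}

\begin{proof}
For such a structure, Proposition \ref{rho0} and (\ref{flat}) give $\Ric=0$. A
homogeneous Ricci flat Riemannian manifold is flat \cite{AK}. By Milnor
\cite[Theorem 1.5]{Mil}, a left-invariant metric is flat if and only if
$\mathfrak g$ is the orthogonal sum of an abelian subalgebra $\mathfrak b$ and
an abelian ideal $\mathfrak u$, with ${\rm ad}(\mathfrak b)$ skew-symmetric.
Here $\mathfrak g$ is not abelian, since $\omega$ is not parallel. Hence
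$\dim\mathfrak u\leq3$, and ${\rm ad}(\mathfrak b)$ is a non-zero abelian
subalgebra of $\mathfrak{so}(\mathfrak u)\subseteq\mathfrak{so}(3)$. It is
therefore spanned by the infinitesimal rotation of one plane, and
$\mathfrak g\cong\mathcal A_{3,6}\oplus\mathcal A_1$.

Conversely, the metric on $\mathcal A_{3,6}\oplus\mathcal A_1$ which makes
$e_1,\dots,e_4$ orthonormal is flat by Milnor's criterion, so every orthogonal
$J$ satisfies $(G_1)$. For the example $\omega=e^1\wedge e^3+e^2\wedge e^4$
of \cite{ADL}, we have $d\omega=e^1\wedge e^3\wedge e^4\neq0$, so this
structure is not K\"ahler.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL} E. Addison, T. Dr\u{a}ghici, M. Lejmi, {\it On a class of almost
Hermitian 4-manifolds}, arXiv:2510.05358 (2025).

\bibitem{AK} D. V. Alekseevskii, B. N. Kimel'fel'd, {\it Structure of
homogeneous Riemann spaces with zero Ricci curvature}, Funct. Anal. Appl.
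{\bf 9} (1975), 97--102.

\bibitem{AAD} V. Apostolov, J. Armstrong, T. Dr\u{a}ghici, {\it Local rigidity
of certain classes of almost K\"ahler 4-manifolds}, Ann. Global Anal. Geom.
{\bf 21} (2002), 151--176.

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, {\it Self-duality in
four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A {\bf 362}
(1978), 425--461.

\bibitem{Besse} A. L. Besse, Einstein manifolds, Springer-Verlag, Berlin, 1987.

\bibitem{CG} J. Cheeger, D. Gromoll, {\it The splitting theorem for manifolds
of nonnegative Ricci curvature}, J. Differential Geom. {\bf 6} (1971),
119--128.

\bibitem{De} A. Derdzi\'nski, {\it Self-dual K\"ahler manifolds and Einstein
manifolds of dimension four}, Compositio Math. {\bf 49} (1983), 405--433.

\bibitem{Gr} A. Gray, {\it Curvature identities for Hermitian and almost
Hermitian manifolds}, T\^ohoku Math. J. {\bf 28} (1976), 601--612.

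\bibitem{Hi} N. J. Hitchin, {\it Compact four-dimensional Einstein manifolds},
J. Differential Geom. {\bf 9} (1974), 435--441.

\bibitem{Ki} K.-D. Kirchberg, {\it Integrability conditions for almost
Hermitian and almost K\"ahler 4-manifolds}, arXiv:math/0605611 (2006).

\bibitem{Mil} J. Milnor, {\it Curvatures of left invariant metrics on Lie
groups}, Adv. Math. {\bf 21} (1976), 293--329.

\bibitem{MS} J. Milnor, J. Stasheff, Characteristic classes, Ann. of Math.
Studies 76, Princeton University Press, 1974.

\bibitem{Sek} K. Sekigawa, {\it On some 4-dimensional compact almost Hermitian
manifolds}, J. Ramanujan Math. Soc. {\bf 2} (1987), 101--116.

\bibitem{TV} F. Tricerri, L. Vanhecke, {\it Curvature tensors on almost
Hermitian manifolds}, Trans. Amer. Math. Soc. {\bf 267} (1981), 365--398.

\end{thebibliography}
\end{document}
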